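# Turing instabilities in tissues without a faster inhibitor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández, Valdés López and Herrera-Hernández recently proposed a mean-field tissue model in which each morphogen has an intracellular and an extracellular density. With Schnakenberg kinetics they found numerically a Turing pattern at an inhibitor-to-activator diffusion ratio of 0.8, using a membrane 80 times more permeable to the inhibitor. We determine exactly which transport coefficients allow a diffusion-driven instability in this model. For any positive permeabilities, suitable rate constants exist if and only if the four diffusivities are not all equal. Stationary instabilities occur for arbitrary inhibitor-to-activator ratios inside the cells, outside them and across the membrane. If the two morphogens are transported identically, a stationary instability is possible exactly when the two media have different diffusivities. We also prove that stable patterns exist, both under identical transport and when the activator is faster along all three routes.

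## I. Introduction

A morphogen in a tissue can move from cell to cell through gap junctions, through the extracellular space, and across the membranes that separate these two media. Classical reaction-diffusion theory replaces the three routes by one effective diffusivity. For two morphogens, it imposes two restrictions on a Turing instability [1,2]:

- the inhibitor must diffuse faster than the activator;
- for given kinetics, the ratio of their diffusivities must exceed a threshold, which is often large.

Several ways of weakening these restrictions are known. Pearson and Horsthemke obtained instabilities with nearly equal diffusivities close to a double zero eigenvalue of the kinetics [3]. Additional species, whether immobile [4,5] or diffusing [6], also relax the threshold. If the Jacobian may be chosen freely, instabilities can be designed for a prescribed non-scalar diffusion matrix [7]. This does not settle the question for a given reaction network, whose Jacobian is constrained by the steady-state equations.

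Compartments provide another way. Rauch and Millonas [8] and Levine and Rappel [9] found patterns with equal bulk diffusivities, and Catllá, McNamara and Topaz analyzed linearly coupled layers [10]. Pelz and Ward showed that cells coupled by two equally diffusing species can break symmetry, with the inhibitor-to-activator ratio of membrane rates as the control parameter [11]. For a reacting layer on an inert bulk, Krause et al. found that classical Turing systems need differential transport within a layer or between the layers [12]. More recently, single-morphogen patterns have been obtained from *nonlinear* coupling between compartments [13,14].

Our starting point is the tissue model of Hernández, Valdés López and Herrera-Hernández [15], with Schnakenberg kinetics [16] and linear passive exchange. In their example the inhibitor is slightly slower outside the cells but much faster across the membrane. It is therefore natural to ask whether it must be faster along at least one route.

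In this work we prove that it need not be. With the reaction network and all six transport coefficients fixed, the only obstruction to a diffusion-driven instability is equality of all four diffusivities.

Section II presents the model and its linearization. Section III proves this classification and then treats stationary instabilities, stable patterns, and equal reaction rates in the two media. Section IV discusses the scope of the results.

## II. Mean-field model

Let $u$ be the activator and $v$ the depleted substrate, which we call the inhibitor as in [15]. The subscripts $i$ and $o$ denote the intracellular and extracellular media. The model, Eq. (13) of [15], is

$$
\begin{aligned}
\partial_tu_i&=d_1\nabla^2u_i+k_1-k_2u_i+k_4u_i^2v_i+c(u_o-u_i),\\
\partial_tv_i&=d_2\nabla^2v_i+k_3-k_4u_i^2v_i+e(v_o-v_i),\\
\partial_tu_o&=d_3\nabla^2u_o-k_2^*u_o+k_4^*u_o^2v_o+c(u_i-u_o),\\
\partial_tv_o&=d_4\nabla^2v_o-k_4^*u_o^2v_o+e(v_i-v_o).
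\end{aligned}\tag{1}
$$

The *transport coefficients* are the permeabilities $c,e>0$ and the diffusivities $\mathbf d=(d_1,d_2,d_3,d_4)$, with $d_j\ge0$. This includes the non-percolating ($d_1=d_2=0$) and percolating ($d_3=d_4=0$) tissues of [15]. The six *rate constants* $k_1,k_2,k_3,k_4,k_2^*,k_4^*$ are positive.

At a positive homogeneous steady state, put

$$
\begin{gathered}
p=k_4u_iv_i,\qquad X=k_4u_i^2,\qquad r=k_4^*u_ov_o,\qquad Y=k_4^*u_o^2,\\
\alpha=k_2+c-2p,\qquad \beta=k_2^*+c-2r,\qquad \xi=X+e,\qquad g=2pX.
\end{gathered}
$$

The Jacobian is $-A$, where

$$
A=\begin{pmatrix}\alpha&-X&-c&0\\2p&\xi&0&-e\\-c&0&\beta&-Y\\0&-e&2r&Y+e\end{pmatrix}.\tag{2}
$$

Write $F(\mathbf t)=\det(A+\operatorname{diag}\mathbf t)$ and $a_j=A_{jj}+t_j$. Expanding the determinant gives

$$
F=(a_1a_2+g)(a_3a_4+2rY)-c^2(a_2a_4-e^2)-e^2a_1a_3+2ce(pY+rX).\tag{3}
$$

Let $\mathbf 1=(1,1,1,1)$. The growth rates of a mode with squared wavenumber $q$ are the roots $\lambda$ of $F(\lambda\mathbf 1+q\mathbf d)$. Set $\chi(\lambda)=F(\lambda\mathbf 1)=\sum_j\chi_j\lambda^j$. A polynomial is *Hurwitz* if all its roots have negative real part.

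*Diffusion-driven instability:* $\chi$ is Hurwitz, and some $q>0$ has a growth rate with positive real part.

*Stationary instability:* $\chi$ is Hurwitz, and $F(q\mathbf d)<0$ for some $q>0$. This mode has a positive real growth rate, and a growth rate vanishes at some smaller $q>0$.

Since $A$ is invertible in both cases, both properties persist under small changes of all the coefficients of (1).

### Realizable Jacobians

**Lemma 1.** *Let $c,e,p,X,Y,\theta>0$ and $\alpha\in\mathbb R$, and set*

$$
r=\frac{peY}{\theta X(Y+e)},\qquad \beta=\frac c\theta-r.\tag{4}
$$

*If*

$$
\alpha+p>c\theta,\qquad \alpha+2p>c,\qquad \beta+2r>c,\tag{5}
$$

*then the matrix (2) arises from a positive steady state of (1) with positive rate constants.*

*Proof.* Take

$$
\begin{gathered}
k_1=\alpha+p-c\theta,\qquad k_2=\alpha+2p-c,\qquad k_3=p+r\theta,\\
k_4=X,\qquad k_2^*=\beta+2r-c,\qquad k_4^*=Y/\theta^2.
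\end{gathered}
$$

Substitution shows that $(u_i,v_i,u_o,v_o)=(1,p/X,\theta,r\theta/Y)$ is a steady state with the required matrix. ∎

For small $c$, a second parametrization is convenient. Choose $\alpha\in\mathbb R$, $g,r,Y>0$ and $0<\eta<1$, and put

$$
X=\frac{ceY}{\eta r(Y+e)},\qquad p=\frac g{2X},\qquad \theta=\frac{\eta p}c,\qquad \beta=-r+\frac{2c^2X}{\eta g}.\tag{6}
$$

Then (4) holds. As $c\to0$ with $e$ bounded, $p\to\infty$, so (5) holds for small $c$, locally uniformly in the five chosen parameters. The last term of (3) becomes

$$
2ce(pY+rX)=\eta gr(Y+e)+2cerX.\tag{7}
$$

The coefficients of $F$ are therefore analytic in these parameters and in $(c,e)$, including at $c=0$ and $e=0$.

The part of (7) that survives as $c\to0$ comes from the negative feedback loop

$$
u_i\dashv v_i\to v_o\to u_o\to u_i.\tag{8}
$$

Intracellular activator consumes substrate that would otherwise leave the cells, be converted to activator outside, and return.

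## III. Turing patterns and instability

### A. Instability for arbitrary transport coefficients

**Theorem 1.** *Fix $c,e>0$ and $d_1,\dots,d_4\ge0$. System (1) has a diffusion-driven instability for some rate constants if and only if the $d_j$ are not all equal.*

*Unless $d_3=d_4=(d_1+d_2)/2$, any prescribed nonzero wavenumber can be made unstable. In that case the instability can be realized on any given smooth bounded domain with zero-flux conditions.*

The proof uses the square-root splitting of a double imaginary eigenvalue, an effect familiar from dissipation-induced instabilities [17].

*Proof.* If all $d_j$ are equal, diffusion shifts every growth rate by $-qd_1$ and cannot destabilize. Assume from now on that they are not all equal.

We work with permeabilities $(\varepsilon c,\varepsilon e)$ for small $\varepsilon>0$. Dividing all rate constants and permeabilities by $\varepsilon$ then restores $(c,e)$ and moves an instability from $q$ to $q/\varepsilon$.

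*A double imaginary pair.* Use (6) with these permeabilities. At $\varepsilon=0$,

$$
F=\big[(\alpha+t_1)t_2+g\big]\big[(t_3-r)(t_4+Y)+2rY\big]+\eta grY.\tag{9}
$$

With $\tau=Y-r$ and $h=rY$, this gives

$$
(\chi_3,\chi_2,\chi_1,\chi_0)=\big(\alpha+\tau,\ g+h+\alpha\tau,\ \alpha h+\tau g,\ gh(1+\eta)\big).
$$

Take $\alpha=0$, $r=Y=1$, $\eta=1/3$ and $g\in\{3,1/3\}$. For both values of $g$,

$$
\chi=(\lambda^2+\omega^2)^2,\qquad \omega^2=(g+1)/2.
$$

The number $\sigma=(g-1)/2$ has opposite signs for the two choices.

At either point, $(\tau,h)$ are local coordinates in place of $(r,Y)$. The map $(\alpha,\tau,h,\eta)\mapsto(\chi_3,\chi_2,\chi_1,\chi_0)$ has Jacobian determinant $\pm g(g-1)\ne0$. By the implicit function theorem, we can choose $\alpha,r,Y,\eta$ as analytic functions of small $(\varepsilon,\nu)$ so that

$$
\chi(\lambda)=\big((\lambda+\nu)^2+\omega^2\big)^2.
$$

For $\varepsilon>0$ these parameters are realizable, and for $\nu>0$ the polynomial is Hurwitz. By continuity, it suffices to find a growing mode at $\nu=0$.

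*Splitting by diffusion.* At $\nu=0$, define

$$
m(\varepsilon)=\sum_jd_j\,\partial_jF(i\omega\mathbf 1).
$$

Put $q=s^2$ and $\lambda=i\omega+s\zeta$. Then

$$
s^{-2}F(\lambda\mathbf 1+q\mathbf d)=-4\omega^2\zeta^2+m(\varepsilon)+O(s),\tag{10}
$$

and the left side extends analytically to $s=0$. If $m(\varepsilon)\notin(-\infty,0]$, it has a simple root with $\operatorname{Re}\zeta>0$ at $s=0$. This root persists, so every sufficiently small $q>0$ is unstable.

At $\mathbf t=i\omega\mathbf 1$, the two brackets in (9) equal $\sigma$ and $-\sigma$. Hence

$$
m(0)=\sigma\big[(d_3-d_4)+i\omega(d_3+d_4-d_1-d_2)\big].\tag{11}
$$

If $d_3\ne d_4$, choose $g$ so that $\sigma(d_3-d_4)>0$. If $d_3=d_4\ne(d_1+d_2)/2$, then $m(0)$ is not real. In both cases the implicit function theorem applies to (10) at $(s,\varepsilon)=(0,0)$. It gives an unstable interval $0<q<\bar q$ that is independent of small $\varepsilon$. After rescaling, the interval is $(0,\bar q/\varepsilon)$, which contains any prescribed $q$ once $\varepsilon$ is small.

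*The remaining case.* Suppose that $d_3=d_4=(d_1+d_2)/2$ and $d_1\ne d_2$. Since $\sum_j\partial_jF(i\omega\mathbf 1)=\chi'(i\omega)=0$, Eq. (3) gives

$$
m=\frac{d_1-d_2}{2}(\partial_1F-\partial_2F)
=\frac{d_1-d_2}{2}(\xi-\alpha)\big(-\sigma+O(\varepsilon)\big)+O(\varepsilon^2).
$$

Let $T_i,T_o$ and $\Delta_i,\Delta_o$ be the traces and determinants of the two diagonal $2\times2$ blocks of $A$. The conditions $\chi_3=\chi_1=0$ imply

$$
T_i+T_o=0,\qquad T_i\Delta_o+T_o\Delta_i=O(\varepsilon^2).
$$

Because $\Delta_o-\Delta_i\to1-g\neq0$, we obtain $\alpha+\xi=T_i=O(\varepsilon^2)$. By (6), $\xi=\varepsilon e+O(\varepsilon^2)$. Therefore

$$
m(\varepsilon)=-\varepsilon e\sigma(d_1-d_2)+O(\varepsilon^2).
$$

Choose $g$ so that $\sigma(d_1-d_2)<0$. Then $\operatorname{Re}m>0$ for small $\varepsilon>0$, and (10) gives a growing mode. ∎

### B. Stationary instability

The modes just constructed oscillate in time. The next result gives stationary instabilities, which are the ones associated with chemical pre-patterns.

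**Theorem 2.** *System (1) has a stationary instability for some rate constants in each of the following cases.*

- **S1)** *The permeabilities are arbitrary and $d_1<(1-\vartheta)d_2+\vartheta d_3$, for a constant $\vartheta=\vartheta(c,e)\in(0,1)$.*
- **S2)** *The permeabilities are arbitrary and $d_3<\max\{d_4,(d_2+d_4)/2\}$.*
- **S3)** *The $d_j$ are not all equal, $d_1\le d_3$, and $e/c$ is sufficiently large, depending on $\mathbf d$.*

Three consequences follow.

- By S1, the condition $d_1<\vartheta d_3$ is sufficient. The three ratios $d_2/d_1$, $d_4/d_3$ and $e/c$ can therefore take any positive values simultaneously, however small.
- If $d_1=d_2$ and $d_3=d_4$, a stationary instability is possible if and only if $d_1\ne d_3$, by S1 and S2. This holds for all permeabilities, including $c=e$.
- If $d_1\le d_3$ and the permeabilities are free, a stationary instability is possible if and only if the $d_j$ are not all equal.

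We use the double-zero idea of [3] in the following form.

**Lemma 2.** *Let a real polynomial $F(\mathbf t)$ depend smoothly on parameters, with $\chi(\lambda)=F(\lambda\mathbf 1)$ monic of fixed degree. Suppose that, at some parameter value, $\chi=\lambda^2\tilde\chi$ with $\tilde\chi$ Hurwitz, and the differential of $(\chi_0,\chi_1)$ has rank two. Put $M_j=\partial_jF(0)$, so that $\sum_jM_j=\chi_1=0$.*

*If $\sum_jd_jM_j<0$, there are arbitrarily close parameters at which $\chi$ is Hurwitz and $F(q\mathbf d)<0$ for some $q>0$.*

*Proof.* We have $F(q\mathbf d)=q\sum_jd_jM_j+O(q^2)$. Fix $q>0$ at which this is negative; it stays negative at nearby parameters. Keeping $\chi_0=0$, make $\chi_1$ slightly positive, which moves one zero root to the left. Then make $\chi_0$ positive and sufficiently small, which moves the other. ∎

*Proof of Theorem 2.* In each case we apply Lemma 2 to a limit of (3) and then return to finite parameters.

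*Case S1.* Fix $\alpha,p,X$ and $B>0$. Put $\theta=(c+pe/X)/B$ and define $r,\beta$ by (4). As $Y\to\infty$, we have $\beta+2r\to B$ and

$$
\frac FY\to\big[(\alpha+t_1)(\xi+t_2)+2pX\big](B+t_3)-c^2(\xi+t_2)+2cep.
$$

Choose $0<X<\min\{e,e^2/c\}$. Use $T_i=\alpha+\xi$ and $\Delta_i=\alpha\xi+2pX$ as coordinates in place of $(\alpha,p)$. For the limiting polynomial,

$$
\chi_0=B\Delta_i+c(2ep-c\xi),\qquad \chi_1=BT_i+\Delta_i-c^2.
$$

For large $B$, the affine system $\chi_0=\chi_1=0$ is nonsingular, and its solution has $T_i,\Delta_i=O(1/B)$. As $B\to\infty$, it follows that $\alpha\to-\xi$, $p\to\xi^2/(2X)$ and $\theta\to0$. Thus

$$
\alpha+p\to\frac{\xi(e-X)}{2X}>0,\qquad
\alpha+2p\to\frac{e\xi}X>c,\qquad
2ep-c\xi\to\xi\Big(\frac{e\xi}X-c\Big)>0.
$$

Fix a large $B$. Then (5) holds for large $Y$, the factor $\tilde\chi=\lambda+T_i+B$ is Hurwitz, and

$$
M_1=\xi B>0,\quad M_2=\alpha B-c^2<0,\quad M_3=-\frac{c(2ep-c\xi)}B<0,\quad M_4=0.
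$$

Set $\vartheta=-M_3/M_1$. It lies in $(0,1)$ because the $M_j$ sum to zero. The condition $\sum_j d_jM_j<0$ is exactly S1.

Apply Lemma 2 and then take $Y$ large. The inequality $F(q\mathbf d)<0$ persists. Three roots of the quartic $\chi$ converge to those of the limiting Hurwitz cubic. The fourth tends to $-\infty$, since the roots sum to $-\operatorname{tr}A$. Hence the full system has a stationary instability.

*Case S2.* Fix $X,Y,r>0$ and $\beta$ with $\beta+r>0$ and $\beta+2r>c$. Equation (4) determines $\theta,p>0$, and (5) holds for large $\alpha$. As $\alpha\to\infty$,

$$
\frac F\alpha\to(\xi+t_2)\big[(\beta+t_3)(Y+e+t_4)+2rY\big]-e^2(\beta+t_3).
$$

Put $\Delta_o=\beta(Y+e)+2rY$ and $\delta=\xi(Y+e)-e^2>0$. The limiting polynomial has

$$
\chi_0=\xi\Delta_o-e^2\beta,\qquad (M_1,M_2,M_3,M_4)=(0,\Delta_o,\delta,\xi\beta).
$$

The equations $\chi_0=\chi_1=0$ form a nonsingular affine system in $(\Delta_o,\beta)$, with solution

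$$
\beta=-\frac{\xi\delta}{\xi^2+e^2},\qquad
\Delta_o=-\frac{e^2\delta}{\xi^2+e^2},\qquad
2rY=\frac{\delta^2}{\xi^2+e^2}.
$$

As $Y\to0$ with $X$ fixed, $\beta$ stays bounded and $r\to\infty$. The inequalities required of $\beta$ and $r$ therefore hold for small $Y$. Since $|\beta|<Y+e$, the factor $\tilde\chi=\lambda+\xi+Y+e+\beta$ is Hurwitz. Finally,

$$
\sum_jd_jM_j=\delta\left(d_3-\frac{e^2d_2+\xi^2d_4}{e^2+\xi^2}\right).
$$

Under S2, this is negative either for $\xi$ close to $e$ or for large $\xi$. Apply Lemma 2 and return to finite $\alpha$ as in the previous case.

*Case S3.* Rescale time so that $e=1$, use (6), and let $c\to0$. Then

$$
F\to\big[(\alpha+t_1)(1+t_2)+g\big]\big[(t_3-r)(Y+1+t_4)+2rY\big]-(\alpha+t_1)(t_3-r)+\eta gr(Y+1).
$$

For this polynomial,

$$
\begin{aligned}
\chi_0&=r\big[\alpha Y+g(Y-1)+\eta g(Y+1)\big],\\
\chi_1&=rY+\alpha\big(Y+r(Y-2)\big)+g(Y+1-r),\\
\chi_2&=Y+r(Y-2)+\alpha(Y+2-r)+g,\\
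\chi_3&=\alpha+Y+2-r,
\end{aligned}
$$

and

$$
M_1=rY>0,\qquad M_2=\alpha r(Y-1),\qquad M_4=-r(\alpha+g).
$$

The differential of $(\chi_0,\chi_1)$ with respect to $(\eta,g)$ has rank two whenever $r\ne Y+1$. We exhibit three such points with $\chi_0=\chi_1=0$ and $\chi_2,\chi_3>0$. Two are explicit:

| $(\alpha,g,r,Y,\eta)$ | $(\chi_3,\chi_2)$ | Direction of $(M_2,M_4)$ |
|---|---|---|
| $(0,\ 7/2,\ 7/4,\ 1/2,\ 1/3)$ | $(3/4,\ 11/8)$ | $(0,-1)$ |
| $(-1/2,\ 31/4,\ 7/4,\ 1/2,\ 11/31)$ | $(1/4,\ 21/4)$ | $(1,-29)$ |

For the third, take $Y=101/100$ and $1+1/Y<\kappa<2$, and set

$$
g=\frac{rY}{\kappa Y-Y-1+r\big(1+\kappa(Y-2)\big)},\qquad
\alpha=-\kappa g,\qquad
\eta=\frac{1+(\kappa-1)Y}{Y+1}.
$$

Then $0<\eta<1$ and $\chi_0=\chi_1=0$. As $r\to0^+$, we have $g\to0^+$ and $(\chi_3,\chi_2)\to(Y+2,Y)$, so any small $r$ is suitable. The direction of $(M_2,M_4)$ is $(-b,1)$, where

$$
0<b=\frac{\kappa(Y-1)}{\kappa-1}<2Y(Y-1)<\frac1{29}.
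$$

The three directions span the plane and satisfy a relation with positive coefficients:

$$
(1-29b)(0,-1)+b(1,-29)+(-b,1)=0.
$$

Every nonzero vector therefore has a negative scalar product with at least one of them. Now

$$
\sum_jd_jM_j=(d_1-d_3)M_1+(d_2-d_3)M_2+(d_4-d_3)M_4.
$$

The first term is nonpositive. If $(d_2-d_3,d_4-d_3)\ne0$, one of the three points makes the sum negative. Otherwise $d_1<d_3$, and all three do. Lemma 2 applies, and its conclusion persists for all small $c>0$. ∎

Theorem 1 cannot be strengthened to stationary instabilities for every $\mathbf d$. To see this, take $\mathbf d=(1,0,0,0)$. Let $K$ be the Schur complement of the $(v_i,v_o)$ block of $A$; that block has determinant $\delta=\xi(Y+e)-e^2>0$. Then

$$
F(q\mathbf d)=\delta(\det K+qK_{22}),\qquad
K_{21}=-c+\frac{2peY}\delta,\qquad
K_{22}=\beta+\frac{2rY\xi}\delta.
$$

The column sums of $K$ are $k_2$ and $k_2^*$, so $\det K=k_2K_{22}-k_2^*K_{21}$. Every positive steady state satisfies (4) with $\theta=u_o/u_i$, which gives

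$$
K_{21}+\theta K_{22}=r\theta(1+2XY/\delta)>0.
$$

Thus $K_{22}\le0$ would force $\det A<0$. At a stable steady state we must have $K_{22}>0$, and then $F(q\mathbf d)>0$ for all $q\ge0$.

### C. Stable patterns

A linear instability need not produce a lasting pattern. We now construct stable patterns in a range that includes identical transport of the two morphogens. The range also includes an activator that is faster along all three routes, and arbitrarily faster within each medium.

**Theorem 3.** *Fix $0<c<4e$, $0<\rho\le1$ and $d>0$. Let $d_2=\rho d_1$ and $d_4=d\,d_3$, with $d_1/d_3>0$ sufficiently small. Then there are $q_c>0$, $\alpha_c$, and a family of positive rate constants parametrized by $\alpha$ near $\alpha_c$, with the following properties.*

1. *A positive homogeneous steady state is linearly stable to every wavenumber for $\alpha>\alpha_c$. At $\alpha_c$ it loses stability through a zero growth rate, at $q_c$ only.*
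2. *For each integer $N\ge1$, consider (1) on $(0,N\pi/\sqrt{q_c})$ with zero-flux conditions. For $\alpha<\alpha_c$ sufficiently close to $\alpha_c$, there are two positive steady states, asymptotically stable in $H^1$, with*

$$
u_i=1\pm s\cos(\sqrt{q_c}\,x)+O(s^2),\qquad s\asymp\sqrt{\alpha_c-\alpha}.
$$

We use the bifurcation and exchange-of-stability theorems of Crandall and Rabinowitz [18] in the following form. Suppose that a smooth semilinear parabolic system on a bounded interval has a steady state independent of $\alpha$. Suppose that its linearization has an algebraically simple eigenvalue with $\lambda(\alpha_c)=0$ and $\lambda'(\alpha_c)\ne0$, and that all other eigenvalues have negative real part. Then a smooth curve of further steady states bifurcates, with parameter values $\alpha(s)$. If $\alpha'(0)=0\ne\alpha''(0)$, the critical eigenvalue on this curve is asymptotic to $-s\alpha'(s)\lambda'(\alpha_c)$. When it is negative, these states are asymptotically stable [19].

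*Proof. Step 1: parameters.* Since $c<4e$, we can fix $p\in(2c/3,8e/3)$. Put

$$
X=e/3,\qquad \xi=4e/3,\qquad \alpha_0=-p/2=-g/\xi,\qquad T=\alpha_0+\xi>0.
$$

With positive constants $\mu$ and $y$ to be chosen, set

$$
\theta=\varepsilon,\qquad Y=y/\varepsilon,\qquad
\mathbf d=(\varepsilon\mu,\ \varepsilon\rho\mu,\ 1/\varepsilon,\ d/\varepsilon).
$$

Up to a change of length unit, this covers every small ratio $d_1/d_3=\mu\varepsilon^2$. By (4),

$$
\hat r:=\varepsilon r=\frac{3py}{y+\varepsilon e},\qquad \varepsilon\beta=c-\hat r.
$$

Conditions (5) hold for $\alpha$ near $\alpha_0$ and small $\varepsilon$. In Lemma 1, only $k_1$ and $k_2$ depend on $\alpha$, and the steady state does not.

*Step 2: the neutral curve.* At $\mathbf t=q\mathbf d$ we have $\varepsilon a_3=c-\hat r+q$ and $\varepsilon a_4=y+\varepsilon e+dq$. As $\varepsilon\to0$,

$$
P_\varepsilon(q):=\varepsilon^2(a_3a_4+2rY)\to P(q)=y(c+3p+q)+dq(c-3p+q).
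$$

Take $y>\max\{3p,6pd\}$. Then $P(q)\ge\frac y2(c+3p+q)+dq^2$, and $P_\varepsilon/P\to1$ uniformly for $q\ge0$. Equation (3) becomes

$$
\frac{\varepsilon^2F}{P_\varepsilon}=a_1a_2+g+\varepsilon\,
\frac{2ce(py+\hat rX)-c^2a_2(\varepsilon a_4)-e^2a_1(\varepsilon a_3)+\varepsilon c^2e^2}{P_\varepsilon}.\tag{12}
$$

This is affine in $\alpha$, with slope $a_2+O(\varepsilon)>0$ uniformly in $q$. Hence $F(q\mathbf d)$ has the sign of $\alpha-\alpha_\varepsilon(q)$, where solving (12) gives

$$
\alpha_\varepsilon(q)=-\varepsilon\mu q-\frac g{\xi+\varepsilon\rho\mu q}+O(\varepsilon)
\le\alpha_0-\varepsilon\mu q\,\frac{\xi+\rho\alpha_0}\xi+O(\varepsilon).\tag{13}
$$

The errors are uniform for $q\ge0$, and $\xi+\rho\alpha_0\ge T>0$.

On bounded $q$-intervals, (12) also gives the following expansion in $C^2$:

$$
\begin{gathered}
\alpha_\varepsilon=\alpha_0-\frac\varepsilon\xi\Psi+O(\varepsilon^2),\qquad
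\Psi(q)=\mu(\xi+\rho\alpha_0)q+H(q),\\
H(q)=\frac{2cep(y+e)-c^2\xi(y+dq)-e^2\alpha_0(c-3p+q)}{P(q)}.
\end{gathered}
$$

As $y\to\infty$, $H$ stays uniformly bounded on $[0,\infty)$. It converges in $C^2$ on bounded intervals to

$$
H_\infty(q)=\frac{2ce(p-2c/3)}{c+3p+q},
$$

which is decreasing and strictly convex. Fix $\mu>0$ with $\mu(\xi+\rho\alpha_0)<-H_\infty'(0)$, and then fix $y$ large. The function $\Psi$ then has a unique global minimum, which is nondegenerate and lies at some $q_0>0$.

By (13), the maximum of $\alpha_\varepsilon$ lies in a bounded interval independent of $\varepsilon$. For small $\varepsilon$, it is therefore attained at a unique point $q_c$, and $q_c\to q_0$. Put $\alpha_c=\alpha_\varepsilon(q_c)$. For some $C>0$ independent of $\varepsilon$,

$$
\alpha_c-\alpha_\varepsilon(0)\ge C\varepsilon,\qquad
\alpha_c-\alpha_\varepsilon(4q_c)\ge C\varepsilon.\tag{14}
$$

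*Step 3: the other growth rates.* Let $A_i(q)$ and $A_o(q)$ be the diagonal blocks of $A+q\operatorname{diag}\mathbf d$. The limit of $\varepsilon A_o(q)$ has positive trace and determinant for all $q\ge0$, and its diagonal grows linearly in $q$. It follows that

$$
(\lambda+A_o(q))^{-1}=O(\varepsilon)
$$

uniformly for $q\ge0$ and $\operatorname{Re}\lambda\ge-T/2$. By Schur's formula, the growth rates in this half-plane are the zeros of $\det(\lambda+A_i(q)+E(\lambda))$, where $E$ is holomorphic and $O(\varepsilon)$.

Put $z=\varepsilon\mu q$. At $\alpha=\alpha_0$,

$$
\operatorname{tr}A_i=T+(1+\rho)z,\qquad \det A_i=(\xi+\rho\alpha_0)z+\rho z^2.
$$

Fix a small $z_0>0$, and then take $\varepsilon$ and $|\alpha-\alpha_0|$ small.

For $z\ge z_0$, the matrix $(\lambda+A_i)^{-1}$ is uniformly bounded on $\operatorname{Re}\lambda\ge0$, so no growth rate lies there. For $z\le z_0$, the eigenvalues of $A_i$ are near $0$ and $T$. Rouché's theorem then gives exactly one growth rate with $\operatorname{Re}\lambda\ge-T/2$. It is real and simple, and its sign is opposite to that of $F(q\mathbf d)$.

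Together with Step 2, this proves the first assertion. The critical growth rate satisfies $\lambda'(\alpha_c)<0$, because $\partial_\alpha F>0$.

*Step 4: direction of the bifurcation.* The bifurcation theorem now applies on each of the stated intervals. Write $w=u_i-1$ and parametrize the branch by the coefficient $s$ of $\cos(\sqrt{q_c}\,x)$ in $w$:

$$
w=s\cos(\sqrt{q_c}\,x)+s^2w_2+\cdots,\qquad
\alpha=\alpha_c+\alpha^{(1)}s+\alpha^{(2)}s^2+\cdots.
$$

With $u_o=\varepsilon U$ and $v_o=\varepsilon V$, the steady-state equations are

$$
\begin{aligned}
0&=\varepsilon\mu u_i''+k_1-(k_2+c)u_i+Xu_i^2v_i+\varepsilon cU,\\
0&=\varepsilon\rho\mu v_i''+p+\hat r-ev_i-Xu_i^2v_i+\varepsilon eV,\\
0&=U''-(c+\hat r)U+yU^2V+cu_i,\\
0&=dV''-yU^2V-\varepsilon eV+ev_i.
\end{aligned}
$$

Their coefficients are smooth at $\varepsilon=0$. Through order $s^3$, only the modes $\cos(j\sqrt{q_c}\,x)$ with $0\le j\le3$ occur. On these modes, the linearization of the last three equations in $(v_i,U,V)$ has determinant tending to $-\xi P(j^2q_0)\ne0$.

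We can therefore eliminate these three variables order by order, with coefficients smooth in $(\varepsilon,q_c)$. The first equation becomes

$$
\big(\alpha-\alpha_\varepsilon(-\partial_x^2)\big)w=\mathcal Q_\varepsilon(w,w)+\mathcal C_\varepsilon(w,w,w)+\cdots,\tag{15}
$$

where the quadratic and cubic maps do not depend on $\alpha$.

At $\varepsilon=0$, the second equation gives $v_i=4p/(e+Xu_i^2)$ pointwise, and $U$ drops out of the first. The nonlinear terms are then those of

$$
Xu_i^2v_i=\frac{4pu_i^2}{3+u_i^2}=p+\frac{3p}2w-\frac{3p}8w^3+O(w^4).
$$

On the modes in question, we thus have $\mathcal Q_\varepsilon=O(\varepsilon)$ and $\mathcal C_\varepsilon=-\frac{3p}8w^3+O(\varepsilon)$.

At order $s^2$, Eq. (15) gives $\alpha^{(1)}=0$ and shows that $w_2$ is a combination of the modes $j=0,2$. By (14), $w_2=O(1)$. Its contribution through $\mathcal Q_\varepsilon$ at order $s^3$ is therefore $O(\varepsilon)$. Projection onto the critical mode gives

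$$
\alpha^{(2)}=-\frac{9p}{32}+O(\varepsilon)<0.
$$

The branch lies in $\alpha<\alpha_c$, and $-s\alpha'(s)\lambda'(\alpha_c)<0$ for small $s\ne0$. The bifurcating states are therefore asymptotically stable. They are positive because they are uniformly close to a positive constant state. ∎

The function $H_\infty$ identifies the mechanism. Its numerator is $2cep-c^2\xi$, the strength of the negative loop (8) minus that of the direct return $u_i\to u_o\to u_i$. When the negative loop dominates, the *extracellular activator* carries the long-range inhibition. The inhibitor then has no need to travel far.

### D. Equal reaction rates in the two media

The preceding constructions use different rate constants inside and outside the cells, as Eq. (13) of [15] allows. The numerical example of [15] uses the simplification $k_2=k_2^*=k_4=k_4^*=1$, with $d_3=1$ and $d_1=0.01$. In that setting too, the inhibitor's diffusivities can be arbitrary.

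**Proposition.** *Let $k_2=k_2^*=k_4=k_4^*=d_3=1$ and*

$$
k_1=0.014245,\qquad k_3=2.405755,\qquad c=1/24,\qquad e=1.1.
$$

*Then (1) has a stationary instability for every $0\le d_1\le0.01$ and all $d_2,d_4\ge0$.*

*Proof.* An exact steady state is $u_i=0.22$, $u_o=2.2$, $v_o=83/176$, $v_i=5.4\,v_o$. It gives

$$
p=0.56025,\quad r=1.0375,\quad X=0.0484,\quad Y=4.84,\quad
\alpha=-\tfrac{473}{6000},\quad \beta=-\tfrac{31}{30}.
$$

By (3), the rational coefficients of $\chi$, rounded to the digits shown, are

$$
(\chi_3,\chi_2,\chi_1,\chi_0)=(5.976,\ 7.905,\ 5.332,\ 0.0031).
$$

They are positive and satisfy $\chi_3\chi_2\chi_1>250>\chi_1^2+\chi_3^2\chi_0$. By the Routh–Hurwitz criterion, $\chi$ is Hurwitz.

Take $q=31/30$. Then $a_3=0$ and $a_1\le-0.0685$, and (3) reduces to

$$
F=2rY(a_1a_2+g)-c^2(a_2a_4-e^2)+2ce(pY+rX).
$$

This increases with $a_1$ and decreases with $a_2$ and $a_4$. It is largest at $d_1=0.01$ and $d_2=d_4=0$. Hence

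$$
F<-0.2453-0.0097+0.2532<0.\qquad∎
$$

One parameter set therefore works for every value of the ratio $d=d_4/d_3$, and even for an inhibitor that does not diffuse in either medium.

## IV. Conclusions

In the two-compartment Schnakenberg tissue, transport rules out a diffusion-driven instability only when all four diffusivities coincide. A stationary instability requires no advantage of the inhibitor along any route. With linear passive membranes and mass-action kinetics, two morphogens with identical transport properties can form stable patterns.

The parameter sets obtained are open, but we give no lower bound on their size, so the results do not resolve the fine-tuning problem. Nonlinear stability is proved in one dimension, for $c<4e$, $d_2\le d_1$ and slow intracellular diffusion. The classification of stationary instabilities remains incomplete when $d_1>d_3$, and also when the permeabilities are prescribed. We have not decided whether identical transport can produce patterns when the rate constants of the two media also coincide.

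## References

[1] A. M. Turing, Phil. Trans. R. Soc. Lond. B **237**, 37 (1952).

[2] J. D. Murray, *Mathematical Biology II*, 3rd ed. (Springer, 2003).

[3] J. E. Pearson and W. Horsthemke, "Turing instabilities with nearly equal diffusion coefficients," J. Chem. Phys. **90**, 1588 (1989).

[4] V. Klika, R. E. Baker, D. Headon, and E. A. Gaffney, Bull. Math. Biol. **74**, 935 (2012).

[5] L. Marcon, X. Diego, J. Sharpe, and P. Müller, eLife **5**, e14022 (2016).

[6] P. A. Haas and R. E. Goldstein, Phys. Rev. Lett. **126**, 238101 (2021).

[7] E. Villar-Sepúlveda, A. R. Champneys, and A. L. Krause, "Designing reaction-cross-diffusion systems with Turing and wave instabilities," arXiv:2409.06860.

[8] E. M. Rauch and M. M. Millonas, J. Theor. Biol. **226**, 401 (2004).

[9] H. Levine and W.-J. Rappel, Phys. Rev. E **72**, 061912 (2005).

[10] A. J. Catllá, A. McNamara, and C. M. Topaz, Phys. Rev. E **85**, 026215 (2012).

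[11] M. Pelz and M. J. Ward, arXiv:2301.05986 and arXiv:2301.06040.

[12] A. L. Krause et al., "Turing patterning in stratified domains," arXiv:2006.06619.

[13] N. Mahashri, A. L. Krause, M. Chandru, and T. E. Woolley, "Patterns in time and space from a single morphogen via nonlinear layering," arXiv:2605.05063.

[14] A. Valdés López, D. Hernández, and E. C. Herrera-Hernández, "Single-morphogen Turing instability driven by nonlinear intracellular–extracellular coupling," arXiv:2606.20843.

[15] D. Hernández, A. Valdés López, and E. C. Herrera-Hernández, "Mean-field models for morphogenetic processes in physiological contexts," arXiv:2606.10355.

[16] J. Schnakenberg, J. Theor. Biol. **81**, 389 (1979).

[17] R. Krechetnikov and J. E. Marsden, Rev. Mod. Phys. **79**, 519 (2007).

[18] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971); Arch. Ration. Mech. Anal. **52**, 161 (1973).

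[19] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Theorem 5.1.1.
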